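\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,array,xcolor}
\usepackage[colorlinks=true,citecolor=violet,linkcolor=violet,urlcolor=violet]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\crefname{problem}{Problem}{Problems}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ST}{ST}
\newcommand{\J}{\mathcal J}
\newcommand{\TT}{\mathcal T}
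\newcommand{\BB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\tr}{{\mathsf t}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title[Rowmotion on TSSCPPs]{Rowmotion on Totally Symmetric Self-Complementary Plane Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Striker and Williams observed that the orbit sizes of rowmotion on totally symmetric self-complementary plane partitions (TSSCPPs) of order $n$ appear to be governed by the number $3n-2$. Dilks, Pechenik, and Striker posed the problem of explaining this by an instance of resonance. We solve their problem by proving that the bottom layer of the fundamental domain always returns after $3n-2$ steps; we also construct a binary word of length $3n-2$ on which rowmotion acts by rotation. It follows that every orbit size shares a factor with $3n-2$ and is divisible by $3n-2$ when that number is prime. We obtain similar results, with frequency $6n-4$, for cyclically symmetric transpose-complementary plane partitions. The proofs rest on an equivariant embedding of both families into the set of plane partitions in a $2n\times(2n-1)\times(2n-2)$ box.
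\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A recurring goal in dynamical algebraic combinatorics is to explain the behavior of an operator by finding an object that it rotates. Much of this work concerns \dfn{rowmotion}, the bijection $\row$ on the set $\J(P)$ of order ideals of a finite poset $P$ that sends $I$ to the complement of the order filter generated by the maximal elements of $I$.\footnote{We use the convention of \cite{DefantLin}. The operator called rowmotion in \cite{DPS,StrikerWilliams} is the inverse of ours, which makes no difference to the results.} When $P$ is a product of two chains, rowmotion rotates a binary word known as the \emph{Stanley--Thomas word} \cite{Stanley,ProppRoby}. When $P$ is a root poset of type $A$, it rotates a noncrossing matching \cite{AST}.

The three-dimensional picture is less rigid. The order ideals of $[a]\times[b]\times[c]$ are the plane partitions in an $a\times b\times c$ box. The order of rowmotion on them can exceed $a+b+c-1$, yet that number visibly influences the orbit sizes \cite{CF}. Dilks, Pechenik, and Striker \cite{DPS} introduced the notion of \emph{resonance} to describe such behavior, and they showed that rowmotion rotates a binary word of length $a+b+c-1$ attached to a plane partition. Pechenik \cite{PechenikFrames} then proved a periodicity theorem for the boundary of the associated increasing tableau. Patrias and Pechenik \cite{PatriasPechenik} used it to show that every orbit size has a common factor with $a+b+c-1$, which settled a conjecture of Cameron and Fon-Der-Flaass.

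Among the symmetry classes of plane partitions, the \emph{totally symmetric self-complementary plane partitions} (TSSCPPs) of Mills, Robbins, and Rumsey \cite{MRR} have attracted particular attention because they are equinumerous with alternating sign matrices \cite{Andrews,Zeilberger}. The TSSCPPs of order $n$ are the order ideals of a tetrahedral poset $\TT_n$ \cite{Striker}. In 2012, Striker and Williams \cite[Section~8]{StrikerWilliams} studied rowmotion on $\J(\TT_n)$ and found that its orbit sizes cluster around divisors and multiples of $3n-2$. For $n=5$, for instance, the sizes that occur are $13$, $26$, and $39$. Dilks, Pechenik, and Striker \cite{DPS} asked for a natural map that exhibits this as resonance with frequency $3n-2$. The results for boxes do not apply directly: complementation conjugates rowmotion to its inverse, so TSSCPPs are not preserved by rowmotion in the cube that contains them. Nor is $\TT_n$ graded. We know of no earlier theorem relating all of the orbits to $3n-2$.

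We will solve the problem of Dilks, Pechenik, and Striker. Our main theorem says that $\row^{3n-2}$ does not change the bottom layer of any order ideal of $\TT_n$. Recording this layer for $3n-2$ consecutive steps gives a word that rowmotion rotates, and none of these words is fixed by rotation. We will deduce the TSSCPP analogue of the Cameron--Fon-Der-Flaass conjecture: when $3n-2$ is prime, it divides the size of every orbit. We will also give a second resonance map, a binary word that is read directly from a tableau.

Our strategy comes from Defant and Lin's treatment of biCambrian lattices of type $B$ \cite[Section~8]{DefantLin}. They place their lattice inside a larger one as a subset preserved by rowmotion, turn rowmotion on the larger lattice into rotation of a binary word, and identify the subset by a half-turn symmetry of that word. (Foldings of this kind also appear in \cite{StrikerWilliams}.) Their embedding comes from a lattice automorphism, and none is available to us. We instead arrange six copies of the fundamental domain, doubled along its mirror plane, in a $2n\times(2n-1)\times(2n-2)$ box. Neighboring copies are related by glide reflections instead of reflections, and the glides lock all of the cubes between the copies in place. The box has frequency $6n-4$, and self-complementarity supplies the half-turn symmetry that reduces this to $3n-2$. The one-wall prototype of this construction is the familiar encoding of a Dyck path by a standard Young tableau with two rows.

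\Cref{Sec:Background} reviews toggles and resonance. In \cref{Sec:TSSCPP}, we define the posets and state the main theorem. \Cref{Sec:Box} recasts Pechenik's argument as a statement about opposite faces of a box. \Cref{Sec:Unfolding} is the heart of the article; there we construct the embedding and apply it to cyclically symmetric transpose-complementary plane partitions. We finish the proof of the main theorem in \cref{Sec:Completing} and construct the binary word in \cref{Sec:Word}. \Cref{Sec:Conclusion} lists some questions that remain open.

\section{Background}\label{Sec:Background}

\subsection{Basic Notation and Terminology}
For integers $a\leq b$, let $[a,b]=\{a,a+1,\ldots,b\}$, and let $[b]=[1,b]$. All posets are finite, and subsets of $\mathbb Z^3$ carry the componentwise order. We refer to the points of $\mathbb Z^3$ as \dfn{cubes}. The \dfn{cyclic shift} of a word over any alphabet is $\cyc(w_1w_2\cdots w_k)=w_2\cdots w_kw_1$.

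\subsection{Rowmotion and Toggles}\label{subsec:toggles}
Rowmotion is characterized by the identity
\begin{equation}\label{Eq:row}
\min(P\setminus\row(I))=\max(I),
\end{equation}
where $\min$ and $\max$ denote the sets of minimal and maximal elements. The following observation will show that our resonance map is nontrivial on every orbit.

\begin{lemma}\label{lem:moves}
Let $Q$ be an order ideal of $P$ that contains a maximal element of $P$. Then $\row(I)\cap Q\neq I\cap Q$ for every $I\in\J(P)$.
\end{lemma}

\begin{proof}
If $Q\subseteq\row(I)$, then the maximal element of $P$ that lies in $Q$ is not in $\max(I)$, by \eqref{Eq:row}. Hence, it is in $\row(I)$ but not in $I$. Otherwise, let $p$ be a minimal element of $Q\setminus\row(I)$. Since $Q$ is an order ideal, $p$ is minimal in $P\setminus\row(I)$, so $p\in I$ by \eqref{Eq:row}.
\end{proof}

The \dfn{toggle} at $p\in P$ is the involution of $\J(P)$ that adds $p$ to or removes $p$ from an order ideal when the result is an order ideal, and does nothing otherwise. Two toggles commute unless their elements form a cover relation. Cameron and Fon-Der-Flaass \cite{CF} proved that rowmotion is obtained by toggling every element once, in the order of any linear extension (from bottom to top, in our convention).

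A \dfn{level function} on $P$ is a map $\lambda\colon P\to\mathbb Z$ such that $|\lambda(p)-\lambda(p')|=1$ whenever $p'$ covers $p$. Let $\tau_j$ be the product of the toggles at the elements of level $j$. The \dfn{sweep} $\Sw_\lambda$ applies the maps $\tau_j$ in increasing order of $j$. If $\lambda$ is a rank function, then $\Sw_\lambda=\row$. For $t\in\mathbb Z$, let $G_t$ be the product of all $\tau_j$ with $j\equiv t\pmod 2$. Thus, there are only two maps $G_t$, and both are involutions; their composition is called \emph{gyration}. A \dfn{history} for $\lambda$ is a sequence $(I_t)_{t\in\mathbb Z}$ of order ideals such that $I_t=G_t(I_{t-1})$ for all $t$. Any one term determines the whole history.

Striker and Williams \cite{StrikerWilliams} showed that sweeps are conjugate to gyration. We need a version of this fact that keeps track of individual elements.

\begin{lemma}\label{lem:history}
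Let $(I_t)_{t\in\mathbb Z}$ be a history for $\lambda$. For $s\in\mathbb Z$, let
\[X_s=\{p\in P:p\in I_{\lambda(p)+2s}\}.\]
Then $X_s\in\J(P)$, and $X_{s+1}=\Sw_\lambda(X_s)$. Moreover, $X_0$ is obtained from $I_0$ by a sequence of toggles that depends only on $P$ and $\lambda$. In particular, each order ideal equals $X_0$ for exactly one history.
\end{lemma}

\begin{proof}
Call an integer-valued function $\eta$ on $[\min\lambda,\max\lambda]$ \emph{admissible} if $\eta(j)\equiv j\pmod 2$ and $|\eta(j+1)-\eta(j)|=1$ wherever these are defined. Let $X^\eta=\{p:p\in I_{\eta(\lambda(p))}\}$. If $t\equiv\lambda(p)\pmod 2$, then $I_t$ and $I_{t+1}$ agree at $p$. Consequently, if $\eta$ takes the values $t$ and $t+1$ on two consecutive levels, then $X^\eta$ agrees with $I_{t+1}$ on both of them. This shows that $X^\eta$ is an order ideal.

Suppose that increasing $\eta(j)$ by $2$ produces another admissible function $\eta'$. With $t=\eta(j)$, the order ideal $X^\eta$ agrees with $I_{t+1}$ on levels $j-1$, $j$, and $j+1$, so $X^{\eta'}=\tau_j(X^\eta)$. Performing this move at every level in increasing order changes the function $j\mapsto j+2s$ into $j\mapsto j+2s+2$. Hence, $X_{s+1}=\Sw_\lambda(X_s)$.

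Any two admissible functions $\eta$ and $\eta''$ can be raised to their pointwise maximum by such moves: among the levels $j$ with $\eta(j)<\eta''(j)$, one that minimizes $\eta(j)$ can always be raised. The admissible function with values in $\{-1,0\}$ gives the order ideal $I_0$, so the last two assertions follow.
\end{proof}

\subsection{Resonance}\label{subsec:resonance}
Let $g$ be a bijection from a finite set $X$ to itself. Suppose a cyclic group of order $\omega$ with generator $\gamma$ acts nontrivially on a set $Y$, and let $f\colon X\to Y$ be a surjection. Following \cite{DPS}, we say $(X,\langle g\rangle,f)$ \dfn{exhibits resonance with frequency $\omega$} if $f\circ g=\gamma\circ f$. In this case, the size of the orbit of $x$ is a multiple of the size of the orbit of $f(x)$, which divides $\omega$. This says nothing about $x$ when $\gamma$ fixes $f(x)$, so it is desirable for $Y$ to have no fixed points.

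\section{The TSSCPP Poset}\label{Sec:TSSCPP}

For the rest of the article, fix $n\geq 2$, and let
\[m=n-2\qquad\text{and}\qquad N=3n-2.\]
Define the \dfn{pyramid} $\Pi_n$ and the \dfn{TSSCPP poset} $\TT_n$ by
\[\Pi_n=\{(u,v,h)\in\mathbb Z_{\geq0}^3:u+h\leq m,\ v+h\leq m\}\qquad\text{and}\qquad\TT_n=\{(u,v,h)\in\Pi_n:u\leq v\}.\]
The pyramid has the rank function $\rk(u,v,h)=u+v+h$ and the automorphism $(u,v,h)^\tr=(v,u,h)$. The \dfn{base} of an order ideal $I$ of either poset is
\[\base(I)=\{(u,v,h)\in I:h=0\}.\]

A TSSCPP of order $n$ is an order ideal of $[2n]^3$ that is invariant under permutations of the coordinates and is sent to its complement by the central symmetry of the cube. It is determined by the set of $(u,v,h)\in\TT_n$ for which it contains $(n+1+u,n+1+v,1+h)$, and the sets that arise are precisely the order ideals of $\TT_n$ \cite{MRR,Striker}. Up to duality, which inverts rowmotion, $\TT_n$ is the poset studied in \cite{StrikerWilliams,DPS}. In the same way, $\J(\Pi_n)$ encodes the \emph{cyclically symmetric transpose-complementary plane partitions} in $[2n]^3$. Our proofs use only the definitions of the two posets.

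\begin{problem}[\cite{DPS}]\label{prob:DPS}
Find a natural map $f$ such that $(\J(\TT_n),\langle\row\rangle,f)$ exhibits resonance with frequency $3n-2$.
\end{problem}

For $I\in\J(\TT_n)$, define the \dfn{base word}
\[\Phi(I)=\bigl(\base(I),\base(\row(I)),\ldots,\base(\row^{N-1}(I))\bigr).\]
Our goal in the next three sections is to prove the following theorem.

\begin{theorem}\label{thm:main}
For every $I\in\J(\TT_n)$, we have
\[\base(\row^{3n-2}(I))=\base(I).\]
Consequently, $\Phi\circ\row=\cyc\circ\,\Phi$, and $(\J(\TT_n),\langle\row\rangle,\Phi)$ exhibits resonance with frequency $3n-2$. No base word is fixed by $\cyc$. If $n\geq 3$, then $\cyc$ has order exactly $3n-2$ on the set of base words.
\end{theorem}

\begin{corollary}\label{cor:prime}
If $k$ is the size of an orbit of rowmotion on $\J(\TT_n)$, then $\gcd(k,3n-2)>1$. In particular, if $3n-2$ is prime, then it divides $k$.
\end{corollary}

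\begin{proof}
If $I$ belongs to the orbit, then the size of the $\cyc$-orbit of $\Phi(I)$ divides both $k$ and $3n-2$. By \cref{thm:main}, this size is not $1$.
\end{proof}

\begin{remark}
Primality cannot be dropped from the second statement in \cref{cor:prime}. When $n=4$, rowmotion interchanges the order ideals generated by $\{(0,2,0),(0,1,1)\}$ and by $\{(1,1,0),(0,0,2)\}$. Also, the orbits of sizes $26$ and $39$ that Striker and Williams found for $n=5$ show that one cannot replace $\base(I)$ by $I$ in \cref{thm:main}.
\end{remark}

As in \cite[Section~8]{DefantLin}, it is convenient to undo the mirror symmetry first. Call an order ideal $I$ of $\Pi_n$ \dfn{symmetric} if $I^\tr=I$. For $I\in\J(\TT_n)$, let $\iota(I)=I\cup I^\tr$.

\begin{lemma}\label{lem:fold}
The map $\iota$ is a bijection from $\J(\TT_n)$ to the set of symmetric order ideals of $\Pi_n$, and $\iota\circ\row=\row\circ\,\iota$.
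\end{lemma}

\begin{proof}
Let $\phi\colon\Pi_n\to\TT_n$ sort the first two coordinates into increasing order. This map is strictly order-preserving, and $\iota(I)=\phi^{-1}(I)$; the first claim follows. If $p'\in\TT_n$ lies above (respectively, below) $\phi(p)$, then $p'$ or $(p')^\tr$ lies above (respectively, below) $p$. Therefore, $\max(\iota(I))=\phi^{-1}(\max(I))$ and $\min(\Pi_n\setminus\iota(I))=\phi^{-1}(\min(\TT_n\setminus I))$. Now apply \eqref{Eq:row}.
\end{proof}

\section{Describing the Dynamics on the Boundary of a Box}\label{Sec:Box}

In this section, let $\BB=[a]\times[b]\times[c]$ and $q=a+b+c-1$. The \dfn{antipode} of a cube is
\[\sigma(x,y,z)=(a+1-x,\,b+1-y,\,c+1-z).\]
We use the level function
\[\lambda(x,y,z)=x+(b-y)+(c-z),\]
whose values lie in $[q-1]$. Note that $\lambda(\sigma(p))=q-\lambda(p)$.

\subsection{Increasing Tableaux}
An \dfn{increasing tableau} is a filling of a (possibly skew) Young diagram with positive integers that strictly increase along rows and down columns. Given $\pi\in\J(\BB)$, let $\mathsf T(\pi)$ be the array with $c$ rows and $b$ columns whose entry in row $c+1-z$ and column $b+1-y$ is
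\[\lvert\{x:(x,y,z)\in\pi\}\rvert+(b-y)+(c-z)+1.\]
This defines a bijection from $\J(\BB)$ to the set of $c\times b$ increasing tableaux with entries in $[q]$, and
\begin{equation}\label{Eq:entry}
(x,y,z)\in\pi\iff\text{the entry of $\mathsf T(\pi)$ in row $c+1-z$ and column $b+1-y$ exceeds $\lambda(x,y,z)$.}
\end{equation}
Under this bijection, $\tau_j$ changes each $j$ that is not adjacent to a $j+1$ into $j+1$, and it changes each $j+1$ that is not adjacent to a $j$ into $j$.

We also need the $K$-theoretic jeu de taquin of Thomas and Yong \cite{ThomasYong}. To perform a \dfn{slide} on a skew increasing tableau, first place bullets in some corners of the inner shape. Then, for $k=1,2,\ldots$ in turn, simultaneously replace each $k$ adjacent to a bullet with a bullet and each bullet adjacent to a $k$ with $k$. Finally, erase the bullets. The \dfn{$K$-promotion} $\Pro(\mathsf T)$ of a rectangular increasing tableau with entries in $[q]$ is computed by deleting the entry $1$ (if it is present), sliding into its cell, subtracting $1$ from all entries, and filling the vacated cells with $q$ \cite{PechenikCSP}. The \dfn{reading word} of a tableau lists its rows from bottom to top, each from left to right. We will use two known results.

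\begin{theorem}[{\cite{DPS}}]\label{thm:DPS}
For all $\pi\in\J(\BB)$, we have $\mathsf T(\Sw_\lambda(\pi))=\Pro(\mathsf T(\pi))$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~6.1]{ThomasYong}}]\label{thm:TY}
Suppose a sequence of slides transforms a skew increasing tableau $\mathsf V$ into an increasing tableau $\mathsf V'$ of straight shape. Then the length of the first row of $\mathsf V'$ is the maximum length of a strictly increasing subsequence of the reading word of $\mathsf V$.
\end{theorem}

\subsection{Opposite Faces}
The next lemma is the main step in Pechenik's theorem on frames \cite{PechenikFrames}. We include the argument because we need this intermediate statement and not just the resulting periodicity.

\begin{lemma}\label{lem:rows}
Let $\mathsf T$ be a $c\times b$ increasing tableau with entries in $[q]$, and let $s\in[q-1]$. The number of entries greater than $s$ in the last row of $\mathsf T$ equals the number of entries at most $q-s$ in the first row of $\Pro^s(\mathsf T)$.
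\end{lemma}

\begin{proof}
For $r\in[0,s]$, let $\mathsf V_r$ be obtained by restricting $\Pro^r(\mathsf T)$ to the entries in $[s+1-r,q-r]$ and then adding $r$ to each entry. A slide of a tableau induces a (possibly trivial) slide of its restriction to any interval of values. Hence, $\mathsf V_{r+1}$ is obtained from $\mathsf V_r$ by such a slide, and $\mathsf V_s$ has straight shape.

The entries in a column of $\mathsf V_0$ appear in decreasing order in its reading word, so a strictly increasing subsequence uses each column at most once. Every nonempty column of $\mathsf V_0$ meets the last row of the rectangle, and that row is strictly increasing. The maximum length in \cref{thm:TY} is therefore the number of entries of $\mathsf V_0$ in the last row, as desired.
\end{proof}

\begin{proposition}\label{prop:antipode}
Let $(\pi_t)_{t\in\mathbb Z}$ be a history of $\BB$ for $\lambda$, and let $p=(x,y,1)$ be a cube in the bottom face of $\BB$. For all $t\in\mathbb Z$, we have
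\[p\in\pi_t\iff\sigma(p)\notin\pi_{t+q}.\]
\end{proposition}

\begin{proof}
Let $s=\lambda(p)$. Let $X_0,X_1,\ldots$ be the order ideals from \cref{lem:history}, and let $\mathsf T=\mathsf T(X_0)$. \Cref{thm:DPS} tells us that $\mathsf T(X_s)=\Pro^s(\mathsf T)$.

We have $p\in\pi_s$ if and only if $p\in X_0$. By \eqref{Eq:entry}, this happens if and only if the last row of $\mathsf T$ has at least $y$ entries greater than $s$. By \cref{lem:rows}, this is equivalent to the condition that the entry in row $1$ and column $y$ of $\Pro^s(\mathsf T)$ is at most $q-s=\lambda(\sigma(p))$. Using \eqref{Eq:entry} again, we can rewrite this condition as $\sigma(p)\notin X_s$. Since $\lambda(\sigma(p))+2s=s+q$, it says that $\sigma(p)\notin\pi_{s+q}$.

This proves the claim for $t=s$. Shifting the indices of a history by an even number produces another history, so the claim holds for all $t\equiv s\pmod 2$. For such $t$, the ideals $\pi_t$ and $\pi_{t+1}$ agree at $p$, while $\pi_{t+q}$ and $\pi_{t+q+1}$ agree at $\sigma(p)$. Thus, the claim holds for $t+1$ as well.
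\end{proof}

\section{Unfolding the Pyramid}\label{Sec:Unfolding}

We now specialize to a box with side lengths $2n$, $2n-1$, and $2n-2$, so that $q=6n-4=2N$. It is convenient to translate it to
\[\BB=[-m-2,m+1]\times[-m-1,m+1]\times[-m,m+1].\]
In these coordinates,
\[\sigma(x,y,z)=(-1-x,-y,1-z)\qquad\text{and}\qquad\lambda(x,y,z)=x-y-z+3m+5,\]
and the bottom face is given by $z=-m$.

\subsection{Six Copies of the Pyramid}
Let $\be_1,\be_2,\be_3$ be the standard basis vectors, with subscripts read modulo $3$. The apexes of our six pyramids will be
\begin{align*}
\ba_1&=(-2,1,1), & \ba_2&=(0,-1,1), & \ba_3&=(0,0,0),\\
\bb_1&=(1,-1,0), & \bb_2&=(-1,1,0), & \bb_3&=(-1,0,1).
\end{align*}
Each has coordinate sum $0$, and $\sigma(\ba_i)=\bb_i$. The $i$-th coordinate in $\BB$ ranges from $(\ba_i)_i-m$ to $(\bb_i)_i+m$. The apexes are chosen so that
\begin{equation}\label{Eq:glide}
\bb_j=\ba_i-\be_k+\be_{\min\{i,j\}}\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
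\end{equation}
This identity encodes the glide reflections mentioned in the introduction. For $i\in[3]$, define $\alpha_i,\beta_i\colon\Pi_n\to\BB$ by
\begin{align*}
\alpha_i(u,v,h)&=\ba_i+u\be_{i+1}+v\be_{i+2}-(m-h)\be_i,\\
\beta_i(u,v,h)&=\bb_i-v\be_{i+1}-u\be_{i+2}+(m-h)\be_i.
\end{align*}
Each $\alpha_i$ is an isomorphism onto its image $A_i$, and each $\beta_i$ is an anti-isomorphism onto its image $B_i$. We call these six images the \dfn{copies}. For $p\in\Pi_n$, we have
\begin{equation}\label{Eq:sigma}
\sigma(\alpha_i(p))=\beta_i(p^\tr)
\end{equation}
and
\begin{equation}\label{Eq:parity}
\lambda(\alpha_i(p))\equiv\lambda(\beta_i(p))\equiv\rk(p)+1\pmod 2.
\end{equation}

Each copy lies in a \dfn{sector} of $\BB$, which is an orthant with the same apex. The following table defines the sectors $S_i$ and $S_i'=\sigma(S_i)$, and it gives the inequalities that cut out each copy inside its sector.
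\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|l||c|l|}
\hline
S_1 & x\leq-2,\ y\geq1,\ z\geq1 & A_1 & x+y\leq-1,\ x+z\leq-1\\
S_2 & x\geq0,\ y\leq-1,\ z\geq1 & A_2 & x+y\leq-1,\ y+z\leq0\\
S_3 & x\geq0,\ y\geq0,\ z\leq0 & A_3 & x+z\leq0,\ y+z\leq0\\
\hline
S_1' & x\geq1,\ y\leq-1,\ z\leq0 & B_1 & x+y\geq0,\ x+z\geq1\\
S_2' & x\leq-1,\ y\geq1,\ z\leq0 & B_2 & x+y\geq0,\ y+z\geq1\\
S_3' & x\leq-1,\ y\leq0,\ z\geq1 & B_3 & x+z\geq0,\ y+z\geq1\\
\hline
\end{array}
\]
Let $C$ be the order ideal of $\BB$ generated by $(-1,0,0)$ and $(0,-1,0)$. The half of $\BB$ with $z\leq 0$ is the disjoint union of $C$, $S_3$, $S_1'$, and $S_2'$. Applying $\sigma$, we see that the six sectors together with $C$ and $\sigma(C)$ partition $\BB$. Define the \dfn{floor}
\[D=C\cup\bigcup_{i=1}^3(S_i'\setminus B_i).\]
Then $\BB$ is the disjoint union of $D$, $\sigma(D)$, and the six copies.

\begin{lemma}\label{lem:separate}
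The set $D$ is an order ideal of $\BB$, and $\sigma(D)$ is an order filter. Cubes that belong to different copies are incomparable.
\end{lemma}

\begin{proof}
Consider the following order filters of $\BB$:
\begin{align*}
F_1&=\{y\geq1,\ z\geq1\}, & F_1'&=\{x\geq1,\ x+y\geq0,\ x+z\geq1\},\\
F_2&=\{x\geq0,\ z\geq1\}, & F_2'&=\{y\geq1,\ x+y\geq0,\ y+z\geq1\},\\
F_3&=\{x\geq0,\ y\geq0\}, & F_3'&=\{z\geq1,\ x+z\geq0,\ y+z\geq1\}.
\end{align*}
Since $\sigma(C)$ is the order filter generated by $(0,0,1)$ and $(-1,1,1)$, we have
\[S_i\subseteq F_i\subseteq S_i\cup\sigma(C)\qquad\text{and}\qquad\sigma(C)\subseteq F_1\cup F_2.\]
Hence, the complement of $F_1\cup F_2\cup F_3$ is $C\cup S_1'\cup S_2'\cup S_3'$. A cube in this complement whose $i$-th coordinate is positive must lie in $S_i'$, so $F_i'$ meets the complement exactly in $B_i$. Thus, $D$ is the complement of the union of the six order filters. This proves the first statement, since $\sigma$ reverses order.

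The order filter $F_i$ contains $A_i$ and meets no other copy, so no cube of $A_i$ lies below a cube of another copy. Applying $\sigma$, we find that no cube of $B_j$ lies above a cube of another copy. It remains to show that a cube of $B_j$ cannot lie below a cube of $A_i$. According to the table, one of the sums of two coordinates is strictly larger everywhere on $B_j$ than anywhere on $A_i$. For $i,j\in\{1,2\}$, use $x+y$. For $(i,j)\in\{(1,3),(3,1)\}$, use $x+z$. In the remaining cases, use $y+z$.
\end{proof}

For $I\in\J(\Pi_n)$, define the \dfn{unfolding} of $I$ to be
\[U(I)=D\cup\bigcup_{i=1}^3\alpha_i(I)\cup\bigcup_{i=1}^3\beta_i(\Pi_n\setminus I).\]
\Cref{lem:separate} implies that a set containing $D$ and disjoint from $\sigma(D)$ is an order ideal of $\BB$ if and only if it meets each copy in an order ideal of that copy. In particular, $U(I)\in\J(\BB)$. It follows from \eqref{Eq:sigma} that
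\begin{equation}\label{Eq:SC}
\sigma(U(I))=\BB\setminus U(I^\tr).
\end{equation}
Thus, the unfolding of a symmetric order ideal is a self-complementary plane partition.

\subsection{Equivariance}
We say two cubes are \dfn{twins} if they are of the form $\alpha_i(p)$ and $\beta_j(p)$ for the same $p\in\Pi_n$. Every unfolding contains exactly one cube from each pair of twins. The next lemma is the reason for the choices made above.

\begin{lemma}\label{lem:twins}
Every maximal element of $D$ is covered by a pair of twins. Every minimal element of $\sigma(D)$ covers a pair of twins.
\end{lemma}

\begin{proof}
By \eqref{Eq:sigma}, the antipodes of twins are twins, so it suffices to prove the first statement.

Let $\{i,j,k\}=\{1,2,3\}$ and $w\in[0,m]$. The cubes
\[\ba_i+w(\be_j-\be_i)\qquad\text{and}\qquad\bb_j+w(\be_j-\be_i)\]
are twins. Indeed, they are $\alpha_i(p)$ and $\beta_j(p)$, where $p=(w,0,m-w)$ if $j\equiv i+1\pmod 3$ and $p=(0,w,m-w)$ if $j\equiv i+2\pmod 3$. By \eqref{Eq:glide}, both of them cover
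\[d(i,j,w)=\ba_i-\be_k+w(\be_j-\be_i).\]
We will show that every maximal element $d$ of $D$ has this form.

\medskip
\noindent{\bf Case 1.} Suppose $d\in C$. Then $d$ is maximal in $C$, so it is $(-1,0,0)=d(3,2,0)$ or $(0,-1,0)=d(3,1,0)$.

\medskip
\noindent{\bf Case 2.} Suppose $d\in S_j'\setminus B_j$. We can name the other two indices $i$ and $k$ so that
\[d=\bb_j+w\be_j-r\be_i-r'\be_k\]
with $w\in[0,m]$ and $r\geq r'\geq0$. A cube of $S_j'$ written in this way belongs to $B_j$ if and only if $r$ and $r'$ are both at most $w$. Hence, $r>w$. The cube $d+\be_i$ is in $S_j'$ but not in $D$, so it is in $B_j$; this forces $r=w+1$. If $r'$ were positive, then $d+\be_k$ would be in $S_j'\setminus B_j\subseteq D$, contradicting the maximality of $d$. Therefore,
\[d=\bb_j-\be_i+w(\be_j-\be_i).\]
If $i<j$, then \eqref{Eq:glide} gives $d=d(i,j,w)$. If $j<i$, then it gives $d=\ba_i-\be_k+(w+1)(\be_j-\be_i)$. In the latter case, the $i$-th coordinate of $d$ is $(\ba_i)_i-w-1$. Since $d\in\BB$, we must have $w+1\leq m$, so $d=d(i,j,w+1)$.
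\end{proof}

In what follows, the maps $G_t$ on $\J(\Pi_n)$ are defined using $\rk$, and those on $\J(\BB)$ are defined using $\lambda$.

\begin{proposition}\label{prop:equivariant}
For all $I\in\J(\Pi_n)$ and $t\in\mathbb Z$, we have $U(G_t(I))=G_{t+1}(U(I))$.
\end{proposition}

\begin{proof}
No two elements whose levels have the same parity form a cover relation. Hence, $G_t$ changes exactly those elements of the relevant parity that can be toggled individually in the order ideal to which it is applied.

Let $d\in D$. If $d$ is not maximal in $D$, then it is not maximal in $U(I)$. If it is maximal in $D$, then \cref{lem:twins} says that it is covered by a pair of twins, one of which is in $U(I)$. In either case, $d$ cannot be removed from $U(I)$. Dually, no cube of $\sigma(D)$ can be added to $U(I)$.

Now let $p\in\Pi_n$. By the remark following the definition of $U$, toggling $\alpha_i(p)$ or $\beta_i(p)$ changes $U(I)$ if and only if toggling $p$ changes $I$. The result now follows from \eqref{Eq:parity}.
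\end{proof}

We can now describe the base of an order ideal of the pyramid after $N$ steps of rowmotion.

\begin{theorem}\label{thm:pyramid}
For every $I\in\J(\Pi_n)$, we have $\base(\row^{3n-2}(I))=\base(I)^\tr$.
\end{theorem}

\begin{proof}
\Cref{lem:history} provides a history $(I_t)_{t\in\mathbb Z}$ of $\Pi_n$ such that
\[\row^s(I)=\{p\in\Pi_n:p\in I_{\rk(p)+2s}\}\]
for all $s$. By \cref{prop:equivariant}, the order ideals $\pi_t=U(I_{t-1})$ form a history of $\BB$.

Let $p=(u,v,0)\in\Pi_n$. The cube $\alpha_3(p)=(u,v,-m)$ is in the bottom face of $\BB$, and its antipode is $\beta_3(p^\tr)$. Since $q=2N$, \cref{prop:antipode} yields
\[p\in I_t\iff\alpha_3(p)\in\pi_{t+1}\iff\beta_3(p^\tr)\notin\pi_{t+1+2N}\iff p^\tr\in I_{t+2N}.\]
Setting $t=\rk(p)=\rk(p^\tr)$, we find that $p\in I$ if and only if $p^\tr\in\row^N(I)$.
\end{proof}

\begin{corollary}\label{cor:pyramid}
Rowmotion on $\J(\Pi_n)$ exhibits resonance with frequency $6n-4$ with respect to the map $I\mapsto(\base(\row^s(I)))_{0\leq s<6n-4}$. The size of every orbit has a common factor with $6n-4$.
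\end{corollary}

\begin{proof}
Applying \cref{thm:pyramid} twice shows that this map turns $\row$ into $\cyc$. The order ideal $\base(\Pi_n)$ contains the maximal element $(m,m,0)$ of $\Pi_n$, so \cref{lem:moves} tells us that no word in the image is fixed by $\cyc$.
\end{proof}

\section{Completing the Proof of \texorpdfstring{\cref{thm:main}}{the Main Theorem}}\label{Sec:Completing}

Let $I\in\J(\TT_n)$. Since $\iota(I)$ is symmetric, \cref{lem:fold} and \cref{thm:pyramid} give
\[\base(\iota(\row^N(I)))=\base(\row^N(\iota(I)))=\base(\iota(I))^\tr=\base(\iota(I)).\]
Intersecting with $\TT_n$ shows that $\base(\row^N(I))=\base(I)$, which implies that $\Phi(\row(I))=\cyc(\Phi(I))$. The order ideal $\base(\TT_n)$ contains the maximal element $(m,m,0)$ of $\TT_n$. By \cref{lem:moves}, the first two letters of $\Phi(I)$ are different, so $\cyc$ does not fix $\Phi(I)$. In particular, $\cyc$ acts nontrivially on the image of $\Phi$, and we have resonance with frequency $N$.

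Finally, suppose $n\geq3$, and let $k$ be the size of the orbit of $\emptyset$. The only order ideal with an empty base is $\emptyset$. Therefore, $k$ is also the size of the $\cyc$-orbit of $\Phi(\emptyset)$, so it divides $N$. By \cref{lem:fold}, we may compute $k$ in $\Pi_n$. According to \eqref{Eq:row}, the order ideal $\row^{-1}(I)$ is generated by $\min(\Pi_n\setminus I)$. It follows by induction that the elements of $\row^{-s}(\emptyset)$ have rank at most $s-1$. On the other hand, $\row^{-(k-1)}(\emptyset)=\row(\emptyset)=\Pi_n$ contains an element of rank $2m$. Hence,
\[k\geq2m+2>\frac{3m+4}{2}=\frac N2,\]
where the strict inequality uses $m\geq1$. Thus, $k=N$, and the proof is complete. \qed

\section{A Stanley--Thomas Word for TSSCPPs}\label{Sec:Word}

The base word is defined by following an orbit. In this section, we give a second solution to \cref{prob:DPS} that is read from a single tableau. It is obtained from the binary content word of \cite{DPS}, which generalizes the Stanley--Thomas word.

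Given $I\in\J(\TT_n)$, let $(I_t)_{t\in\mathbb Z}$ be the history of $\Pi_n$ with $X_0=\iota(I)$, and let $\Gamma(I)=I_{-1}$. By \cref{lem:history}, $\Gamma(I)$ is obtained from $\iota(I)$ by a fixed sequence of toggles, and
\begin{equation}\label{Eq:Gamma}
\Gamma(\row(I))=G_1(G_0(\Gamma(I))).
\end{equation}
Because $p\mapsto p^\tr$ is a rank-preserving automorphism, $\Gamma$ is a bijection from $\J(\TT_n)$ to the set of symmetric order ideals of $\Pi_n$. For $j\in[2N]$, let $\kappa_j=1$ if $j$ appears in the tableau $\mathsf T(U(\Gamma(I)))$, and let $\kappa_j=0$ otherwise. Define
\[\ST(I)=\kappa_2\kappa_4\cdots\kappa_{2N}\in\{0,1\}^{3n-2}.\]

\begin{theorem}\label{thm:word}
For all $I\in\J(\TT_n)$, we have $\ST(\row(I))=\cyc(\ST(I))$. The triple $(\J(\TT_n),\langle\row\rangle,\ST)$ exhibits resonance with frequency $3n-2$.
\end{theorem}

\begin{proof}
Replacing an order ideal $\pi$ of $\BB$ with $\BB\setminus\sigma(\pi)$ rotates $\mathsf T(\pi)$ by $180^\circ$ and replaces each entry $j$ with $2N+1-j$. Since $\Gamma(I)$ is symmetric, it follows from \eqref{Eq:SC} that
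\begin{equation}\label{Eq:palindrome}
\kappa_j=\kappa_{2N+1-j}\qquad\text{for all }j\in[2N].
\end{equation}
The map $\tau_j$ interchanges $\kappa_j$ and $\kappa_{j+1}$. Indeed, if some $j$ is adjacent to some $j+1$, then both values are present before and after we apply $\tau_j$; otherwise, $\tau_j$ swaps all occurrences of the two values.

By \eqref{Eq:Gamma} and \cref{prop:equivariant}, the tableau associated to $\row(I)$ is obtained from the one associated to $I$ by applying $\tau_1,\tau_3,\ldots,\tau_{2N-1}$ and then $\tau_2,\tau_4,\ldots,\tau_{2N-2}$. Its indicators $\kappa_j'$ therefore satisfy $\kappa_j'=\kappa_{j+2}$ for even $j<2N$ and $\kappa_{2N}'=\kappa_{2N-1}$. By \eqref{Eq:palindrome}, we have $\kappa_{2N-1}=\kappa_2$. This proves the first statement.

It remains to find a word that is not fixed by $\cyc$. According to \eqref{Eq:entry}, we have $\kappa_{2N}=1$ if and only if $U(\Gamma(I))$ contains the cube $(m+1,-m-1,-m)=\beta_1(m,m,0)$. This happens if and only if $(m,m,0)\notin\Gamma(I)$. Choose $I$ so that $\Gamma(I)=\Pi_n$. The element $(m,m,0)$ is maximal and has even rank, so it is not in $G_1(G_0(\Pi_n))$. Hence, $\ST(I)$ ends in $0$, while $\ST(\row(I))$ ends in $1$.
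\end{proof}

\begin{example}
Let $n=3$, so $N=7$. The poset $\TT_3$ consists of the chain $(0,0,0)<(0,1,0)<(1,1,0)$, which is its base, and one more element $(0,0,1)$ covering $(0,0,0)$. Its seven order ideals form a single orbit. Starting from $I=\TT_3$, the bases along this orbit have sizes $3,2,1,3,2,1,0$.

We have $\Gamma(I)=\emptyset$. The tableaux associated to $I$ and $\row(I)$ are
\[
\begin{array}{|c|c|c|c|c|}
\hline 1&2&6&7&8\\ \hline 2&3&7&8&9\\ \hline 6&7&8&12&13\\ \hline 7&8&9&13&14\\ \hline
\end{array}
\qquad\text{and}\qquad
\begin{array}{|c|c|c|c|c|}
\hline 1&3&4&6&9\\ \hline 3&5&6&9&11\\ \hline 4&6&9&10&12\\ \hline 6&9&11&12&14\\ \hline
\end{array}\ .
\]
The even numbers missing from the first tableau are $4$ and $10$, and those missing from the second are $2$ and $8$. Thus, $\ST(I)=1011011$ and $\ST(\row(I))=0110111$.
\end{example}

\section{Future Directions}\label{Sec:Conclusion}

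\Cref{thm:main} constrains the size of every orbit, but it does not determine these sizes or bound them from above. Even the periods of the base words are not yet fully understood.

\begin{question}
Let $n\geq 3$. Does every divisor $d>1$ of $3n-2$ occur as the size of the $\cyc$-orbit of a base word? Is there an intrinsic description of the image of $\Phi$?
\end{question}

Striker and Williams \cite{StrikerWilliams} also defined an operator on $n\times n$ alternating sign matrices, called \emph{superpromotion}, whose orbit sizes show the same affinity for $3n-2$. Dilks, Pechenik, and Striker \cite{DPS} posed the corresponding resonance problem, which we have not solved. An element of the alternating sign matrix poset can cover four others, so this poset cannot be copied into a box as in \cref{Sec:Unfolding}. Nonetheless, \cref{thm:main} suggests where one might look for a periodic quantity.

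\begin{question}
Does the $(3n-2)$-th power of superpromotion preserve the positions of the nonzero entries in the outermost rows and columns of an $n\times n$ alternating sign matrix?
\end{question}

A positive answer would make it possible to compare two cyclic words of the same length, one attached to a TSSCPP and the other to an alternating sign matrix. It would be interesting to know whether such a comparison leads to new refinements of the equinumerosity of these two families.

\end{document}
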